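\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }

\title{The least mass of a surface of given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\Delta$-mass of a closed surface compares its regularized $\trace\Delta^{-1}$ with that of the round sphere of equal area, and plays the role of the ADM mass in dimension two. Okikiolu proved that it takes negative values in every conformal class of positive genus. We determine how negative it can be. For every metric on an orientable surface of genus $H$, the mass is at least
\[
-\frac H{4\pi}\int_0^1\frac{1-a}{1+(H-1)a}\,da .
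\]
In genus zero this is the sharp logarithmic Hardy--Littlewood--Sobolev inequality. The bound is also sharp in large genus: the infimum of the mass is $(1-\log H)/4\pi+O(H^{-1}\log H)$, and metrics which nearly attain it are asymptotically hyperbolic. As consequences, every closed Riemann surface satisfies a Moser--Trudinger--Onofri inequality whose constant depends only on the genus, and the supremum of the area of the Arakelov metric in genus $H$ is $\pi H+O(\log H)$.
\end{abstract}

\maketitle

\noindent{\bf Section 1. Introduction.}
\medskip

Throughout, $M$ is a closed connected Riemann surface of genus $H$, and $g$ is a smooth conformal metric on $M$, with area element $dA$, total area $A$ and distance function $d$. The Laplacian $\Delta=\Delta_g$ is taken to be nonnegative, and $\lambda_1$ is its first positive eigenvalue. The operator $\Delta^{-1}$ annihilates the constants and inverts $\Delta$ on their orthogonal complement. Its kernel is the Green function $G$, which satisfies, uniformly on $M\times M$,
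\[
G(p,q)=-\frac1{2\pi}\log d(p,q)+m(p)+O(d(p,q)).\tag{1.1}
\]
Here $m=m_g$ is the \emph{Robin constant}. Its integral
\[
\trace\Delta_g^{-1}=\int_M m\,dA
\]
is a regularization of the divergent sum $\sum 1/\lambda_j$, and is a spectral invariant [M], [S]. For the round sphere of area $A$ it equals $A(\log(A/\pi)-1)/4\pi$. Following [Ok2], [Ok3], the \emph{$\Delta$-mass} of $g$ is the scale invariant quantity
\[
\cM(g)=\frac{\trace\Delta_g^{-1}-\trace\Delta_{S^2,A}^{-1}}A
=\frac1A\int_M m\,dA+\frac{1-\log(A/\pi)}{4\pi}.\tag{1.2}
\]
Put
\[
b_H=H\int_0^1\frac{1-a}{1+(H-1)a}\,da .
\]
Then $b_0=0$, $b_1=1/2$, and for $H\ge2$,
\[
b_H=\frac{H^2\log H}{(H-1)^2}-\frac H{H-1}=\log H-1+O\Big(\frac{\log H}H\Big).\tag{1.3}
\]
Our main result bounds the mass from below by the topology alone.

\begin{stmt}{Theorem 1 (Mass--genus inequality).}
Every metric $g$ on a closed orientable surface of genus $H$ satisfies
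\[
\cM(g)\ \ge\ -\frac{b_H}{4\pi}.\tag{1.4}
\]
If $H\ge2$, it also satisfies
\[
\cM(g)\ \ge\ -\frac{b_H}{4\pi}+\frac1{A\lambda_1}-\frac1{2\sqrt{H-1}}.\tag{1.5}
\]
\end{stmt}

For $H=0$, (1.4) is Morpurgo's positive mass theorem [M]. That theorem is equivalent to the sharp logarithmic Hardy--Littlewood--Sobolev inequality [CL], [Be], and dual to Onofri's inequality [On]. In positive genus, positivity of the mass fails in every conformal class.

\begin{stmt}{Theorem (Okikiolu [Ok2], [Ok3]).}
If $H\ge1$, then $\cM$ has a smooth minimizer in each conformal class, and the minimum is negative.
\end{stmt}

This leaves the question of how negative the mass can be when the conformal class varies as well. For hyperbolic metrics, a lower bound follows from the estimates of Jorgenson and Kramer [JK] for the Selberg zeta function. For arbitrary metrics we know of no earlier bound which is uniform over moduli space.

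The constant in (1.4) is already very accurate in genus one. There it reads $4\pi\cM\ge-0.5$, while Kronecker's limit formula [Ok2, (1.12)] gives $4\pi\cM\approx-0.4975$ for the flat hexagonal torus. In large genus it is asymptotically exact.

\begin{stmt}{Theorem 2 (The least mass in large genus).}
As $H\to\infty$, the infimum of $\cM$ over all metrics on the closed orientable surface of genus $H$ equals
\[
\frac{1-\log H}{4\pi}+O\Big(\frac{\log H}H\Big).
\]
\end{stmt}

Although no curvature condition is imposed, minimizing the mass selects hyperbolic geometry.

\begin{stmt}{Theorem 3 (Rigidity).}
Let $(M_i,g_i)$ be closed orientable surfaces of genus $H_i\to\infty$ such that $4\pi\cM(g_i)+\log H_i\to1$. Scale $g_i$ to have area $A_i=4\pi(H_i-1)$, and write $g_i=\rho_ih_i$, where $h_i$ has curvature $-1$. Then
\[
\frac1{A_i}\int_{M_i}\rho_i\log\rho_i\,dA_{h_i}\to0,\qquad
\frac1{A_i}\int_{M_i}|\rho_i-1|\,dA_{h_i}\to0 .
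\]
Moreover $(M_i,h_i)$ converges to the hyperbolic plane in the sense of Benjamini and Schramm. That is, for each $R$, the points at which $h_i$ has injectivity radius at most $R$ have $h_i$-area $o(A_i)$.
\end{stmt}

Theorem 1 can be restated as a pair of functional inequalities.

\begin{stmt}{Corollary 4 (Logarithmic HLS and Moser--Trudinger--Onofri inequalities with a topological constant).}
Let $g$ have unit area, and put $C_H=1+\log\pi+b_H$. For smooth $\psi$ with $\int_Me^\psi dA=1$,
\[
\int_M(\psi+4\pi m)e^\psi\,dA-4\pi\int_Me^\psi\Delta^{-1}e^\psi\,dA\ \ge\ -C_H,\tag{1.6}
\]
and for all smooth $u$,
\[
\log\int_Me^{u-4\pi m}\,dA\ \le\ \frac1{16\pi}\int_M|\nabla u|^2dA+\int_Mu\,dA+C_H.\tag{1.7}
\]
In each inequality, the best constant valid for all metrics of genus $H$ is $C_H-O(H^{-1}\log H)$.
\end{stmt}

For $H\ge1$, the \emph{canonical metric} $g_c$ is the conformal metric with area form $\frac i{2H}\sum\theta_j\wedge\bar\theta_j$, where the $\theta_j$ are a basis of holomorphic $1$-forms, orthonormal for $\frac i2\int\theta\wedge\bar\theta$. It has unit area. The \emph{Arakelov metric} [A] is $e^{-4\pi m_{g_c}}g_c$.

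\begin{stmt}{Corollary 5.}
The Arakelov metric of a closed Riemann surface of genus $H\ge1$ has area at most $\pi e^{1+b_H}$. The supremum of this area over all surfaces of genus $H$ is $\pi H+O(\log H)$.
\end{stmt}

This is an integrated counterpart, for closed surfaces, of Suita's inequality between the capacity and the Bergman kernel of an open surface [B\l], [GZ].

\medskip\noindent\emph{Remark.}
Take the geodesic disc of area $1$ and constant curvature $4\pi(1-H)$. The Robin constant of its Neumann Green function at the center is $-C_H/4\pi$. So (1.4) says that the average Robin constant of a closed surface is at least the central Robin constant of a disc with the same area and total curvature. We do not determine the exact infimum of the mass in a fixed positive genus, and we do not treat non-orientable surfaces.

\bigskip
\noindent{\bf Section 2. The Proofs.}
\medskip

Theorem 1 rests on two ingredients. First, the sections of a line bundle of large degree give a projection valued function $\Pi$ on $M$, and $\trace\Delta^{-1}$ is controlled by the integral of $\tr(\Pi\,\Delta^{-1}\Pi)$. Second, the osculating flag of these sections supplies test functions for this integral, whose Dirichlet energies are bounded by degrees of vector bundles.

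The use of projective embeddings as test functions for $\lambda_1$ is due to Bourguignon, Li and Yau [BLY]. Ros [R] and Karpukhin and Vinokurov [KV] improved such bounds by using the tangent lines of the curve too. For the canonical bundle and canonical metric, the integral above is a multiple of the Zhang--Kawazumi invariant, for which Wilms [W] has recently given a uniform lower bound. Here we use the entire flag and let the degree tend to infinity.

We first record the conformal change formulas; see [M], [S], [Ok1].

\begin{stmt}{Proposition 2.1: Conformal change.}
If $g$ and $e^\psi g$ both have unit area, and $dA$, $\Delta$ belong to $g$, then
\begin{align*}
m_{e^\psi g}&=m_g+\frac\psi{4\pi}-2\Delta^{-1}e^\psi+\int_Me^\psi\Delta^{-1}e^\psi\,dA,\tag{2.1}\\
\trace\Delta^{-1}_{e^\psi g}&=\int_M\Big(m_g+\frac\psi{4\pi}\Big)e^\psi\,dA-\int_Me^\psi\Delta^{-1}e^\psi\,dA.\tag{2.2}
\end{align*}
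\end{stmt}

Let $L$ be a holomorphic line bundle on $M$ of degree $k>2H$. By Riemann--Roch, its space $V$ of holomorphic sections has no base point and has dimension
\[
n=k+1-H .
\]
Fix a Hermitian inner product on $V$. For endomorphisms of $V$ we use the inner product $\tr(XY^*)$ and the associated norm $|X|$.

The Wronskian of a basis of $V$ has a finite zero set $Z$. For $p\notin Z$ and $0\le j\le n$, the sections which vanish to order at least $j$ at $p$ form a subspace $V_j(p)$ of codimension $j$. Its Pl\"ucker coordinates are given by local holomorphic functions, also near the points of $Z$. After dividing these by their common zeros, we obtain holomorphic subbundles
\[
M\times V=V_0\supset V_1\supset\dots\supset V_n=0
\]
over all of $M$. By continuity, the elements of $V_j(p)$ vanish to order at least $j$ at $p$ for every $p\in M$. Let $P_j(p)$ be the orthogonal projection onto $V_j(p)^\perp$. It has rank $j$ and is smooth in $p$. The next proposition is a form of the classical Frenet and Pl\"ucker formulas [GH, Chapter 2.4].

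\begin{stmt}{Proposition 2.2: Energy of the osculating flag.}
For $1\le i,j\le n-1$ with $i\ne j$, we have $\langle\nabla P_i,\nabla P_j\rangle=0$ pointwise. Moreover, for $1\le j\le n-1$,
\[
\int_M|\nabla P_j|^2\,dA\ \le\ E_j:=4\pi j\big(n+(H-1)j\big).
\]
\end{stmt}

\pf{Proposition 2.2}
Work in a coordinate $z=x+iy$, and put $\beta_j=-\partial_zP_j$. If $s(z)$ is a local holomorphic section of $V_j$, then differentiating $P_js=0$ gives
\[
(\partial_{\bar z}P_j)s=0,\qquad \beta_js=P_j\,\partial_zs .
\]
A derivative of $P_j$ maps $V_j$ to $V_j^\perp$ and $V_j^\perp$ to $V_j$. So the adjoint of the first identity shows that $\beta_j$ vanishes on $V_j^\perp$.

As a section of $L$ in the variable $w$, the element $s(z)$ has the form $(w-z)^jf(z,w)$ with $f$ holomorphic. Thus $\partial_zs$ lies in $V_{j-1}$ off $Z$, and hence everywhere. By the second identity, $\beta_j$ takes values in $V_{j-1}\cap V_j^\perp$ and vanishes on $V_{j+1}$. In terms of the orthogonal lines $\ell_j=V_j\cap V_{j+1}^\perp$, it maps $\ell_j$ to $\ell_{j-1}$ and annihilates the other lines. Therefore $\tr(\beta_i\beta_j^*)=0$ for $i\neq j$. This proves the first assertion, because
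\[
\langle\nabla P_i,\nabla P_j\rangle\,dA=4\operatorname{Re}\tr(\beta_i\beta_j^*)\,dx\,dy .
\]

If the columns of $W$ form a local holomorphic frame of $V_j$, then $\partial_z\partial_{\bar z}\log\det(W^*W)=|\beta_j|^2$. The Chern--Weil formula gives
\[
\int_M|\nabla P_j|^2dA=4\int_M|\beta_j|^2\,dx\,dy=-4\pi\deg V_j=4\pi\sum_{i=0}^{j-1}\deg(V_i/V_{i+1}).
\]
Let $K$ be the canonical bundle. Taking the $i$-th derivative at $p$ of an element of $V_i(p)$ defines a holomorphic map of line bundles $V_i/V_{i+1}\to L\otimes K^i$, which is nonzero off $Z$. Hence $\deg(V_i/V_{i+1})\le k+2i(H-1)$. These bounds add up to $jk+j(j-1)(H-1)=j(n+(H-1)j)$.\qed

\medskip
Now suppose that $g$ has unit area. Choose a Hermitian holomorphic line bundle of degree one whose first Chern form is $dA$. Let $L$ be its $k$-th power, and give $V$ the $L^2(dA)$ inner product. Write $\Pi=P_1$, and let $s_p$ be a unit vector spanning the range of $\Pi(p)$. The Bergman density $B(p)=|s_p(p)|^2$ satisfies
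\[
\langle\Pi(p)s,s\rangle=\frac{|s(p)|^2}{B(p)}\qquad(s\in V).\tag{2.3}
\]
We use the standard asymptotics of the Bergman kernel as $k\to\infty$.

\begin{stmt}{Theorem 2.3 ([T], [Z], [BSZ]).}
Uniformly on $M$, we have $B=k+O(1)$. For each fixed $R$, uniformly for $\sqrt k\,d(p,q)\le R$,
\[
|s_p(q)|^2=k\big(e^{-\pi k\,d(p,q)^2}+o(1)\big).
\]
\end{stmt}

These error terms depend on $g$. This does no harm, since $g$ stays fixed while $k\to\infty$. Below, $\Delta^{-1}$ acts entry by entry on matrix valued functions, and $\gamma$ is Euler's constant.

\begin{stmt}{Proposition 2.4: Recovering the trace.}
Put $\overline\Pi=\int_M\Pi\,dA$. As $k\to\infty$, the operator norm of $n\overline\Pi-I$ is $O(1/k)$, and
\[
n\int_M\tr(\Pi\,\Delta^{-1}\Pi)\,dA\ \le\ \trace\Delta^{-1}+\frac{\log(\pi n)+\gamma}{4\pi}+o(1).\tag{2.4}
\]
For every continuous real function $\varphi$,
\[
n\Big|\int_M\varphi\,\Pi\,dA\Big|^2\to\int_M\varphi^2\,dA.\tag{2.5}
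\]
\end{stmt}

\pf{Proposition 2.4}
The first assertion follows by integrating (2.3), since $n/B=1+O(1/k)$. For the same reason,
\[
n\tr\big(\Pi(p)\Pi(q)\big)=\big(1+O(1/k)\big)\,|s_p(q)|^2.\tag{2.6}
\]
The Gaussian $e^{-\pi|z|^2}$ has integral one. So by Theorem 2.3 the probability measures $|s_p|^2dA$ concentrate at $p$, uniformly in $p$. This gives (2.5).

For $R\ge1$, the function $-\log(\sqrt k\,d(p,q))$ is negative where $\sqrt k\,d(p,q)>R$. Discarding that region, we obtain
\[
-\int_M\log\big(\sqrt k\,d(p,q)\big)\,|s_p(q)|^2dA(q)\ \le\ -\int_{|z|\le R}e^{-\pi|z|^2}\log|z|\,dx\,dy+o(1).
\]
The first term on the right tends to $(\log\pi+\gamma)/2$ as $R\to\infty$. By (1.1), it follows that, uniformly in $p$,
\[
\int_MG(p,q)\,|s_p(q)|^2dA(q)\ \le\ m(p)+\frac{\log(\pi k)+\gamma}{4\pi}+o(1).
\]
Also $\int_M|G(p,q)|\,|s_p(q)|^2dA(q)=O(\log k)$, because $|s_p|^2\le B=O(k)$. So the error factor in (2.6) contributes only $O(k^{-1}\log k)$. Integrating in $p$ and using $n/k\to1$ gives (2.4).\qed

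\pf{Theorem 1}
Scale $g$ to unit area. Put $U=\Delta^{-1}\Pi$, so that $\Delta U=\Pi-\overline\Pi$. We compare $U$ with the trace free test function
\[
F=\sum_{j=1}^{n-1}c_j\Big(P_j-\frac jnI\Big),\qquad c_j=\frac{1-j/n}{E_j}.
\]
Set
\[
f(a)=\frac{(1-a)^2}{1+(H-1)a},\qquad
S_n=n\sum_{j=1}^{n-1}\frac{(1-j/n)^2}{E_j}=\frac1{4\pi}\sum_{j=1}^{n-1}\frac{f(j/n)}j .
\]
Since $\tr(\Pi P_j)=1$, we have $n\tr(\Pi F)=S_n$ at every point. By Proposition 2.2,
\[
n\int_M|\nabla F|^2dA\ \le\ n\sum_j c_j^2E_j=S_n .
\]
The trace norm of $F$ is at most $\sum_j2j(1-j/n)c_j=\sum_jf(j/n)/(2\pi n)\le1$. Hence, by Proposition 2.4,
\[
n\tr(\overline\Pi F)=\tr\big((n\overline\Pi-I)F\big)=O(1/k).
\]
Expanding the square and integrating by parts, we find
\begin{align*}
n\int_M|\nabla(U-F)|^2dA
&=n\int_M\Big(\tr(\Pi U)-2\tr\big((\Pi-\overline\Pi)F\big)+|\nabla F|^2\Big)dA\\
&\le n\int_M\tr(\Pi U)\,dA-S_n+O(1/k).\tag{2.7}
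\end{align*}

To evaluate $S_n$, note that
\[
\frac{f(a)-1}a=-1-\frac{H(1-a)}{1+(H-1)a}.
\]
This extends continuously to $[0,1]$ and has integral $-1-b_H$. Splitting $S_n$ into a harmonic sum and a Riemann sum gives
\[
4\pi S_n=\log n+\gamma-1-b_H+o(1).
\]
We insert this and (2.4) into (2.7). The terms $\log n+\gamma$ cancel, and by (1.2),
\[
n\int_M|\nabla(U-F)|^2dA\ \le\ \cM(g)+\frac{b_H}{4\pi}+o(1).\tag{2.8}
\]
The left side is nonnegative, so letting $k\to\infty$ proves (1.4).

Now let $H\ge2$. Since $|P_j-\frac jnI|\le\sqrt j$, at every point we have
\[
\sqrt n\,|F|\le\frac1{4\pi n}\sum_{j=1}^{n-1}\frac{(j/n)^{-1/2}}{1+(H-1)j/n}
\le\frac1{4\pi}\int_0^\infty\frac{a^{-1/2}\,da}{1+(H-1)a}=\frac1{4\sqrt{H-1}} .
\]
Let $\varphi$ be a real $\lambda_1$-eigenfunction of unit $L^2$ norm, and write $\widehat X=\int_M\varphi X\,dA$. Then $\sqrt n\,|\widehat F|\le1/(4\sqrt{H-1})$ and $\widehat U=\widehat\Pi/\lambda_1$. Also $n|\widehat\Pi|^2\to1$ by (2.5). Thus the left side of (2.8) is at least
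\[
n\lambda_1|\widehat U-\widehat F|^2\ \ge\ \frac{n|\widehat\Pi|^2}{\lambda_1}-2n|\widehat\Pi|\,|\widehat F|\ \ge\ \frac1{\lambda_1}-\frac1{2\sqrt{H-1}}-o(1).
\]
This proves (1.5).\qed

\medskip
The upper bound in Theorem 2 comes from random hyperbolic surfaces. Naud [N] uses the trace formula in a similar way for the determinant of the Laplacian. In what follows, $\sigma$ ranges over oriented primitive closed geodesics, $\ell_\sigma$ is the length of $\sigma$, and $C$ denotes constants independent of $H$.

\begin{stmt}{Proposition 2.5.}
There is $\ep_0>0$ such that in every sufficiently large genus $H$, some closed hyperbolic surface has systole at least $\ep_0$, has $\lambda_1\ge1/8$, and satisfies
\[
\sum_{\ell_\sigma\le34\log H}\ell_\sigma e^{-\ell_\sigma}\ \le\ C\log H.\tag{2.9}
\]
\end{stmt}

\pf{Proposition 2.5}
We use three facts about the Weil--Petersson probability measure on moduli space as $H\to\infty$.

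(a) For small $\ep$, the probability that the systole is less than $\ep$ is $O(\ep^2)$ [Mi].

(b) The probability that $\lambda_1<1/8$ tends to zero [WX], [LW, Theorem 1.1].

(c) For each $D>0$ there are subsets of moduli space, of probability tending to one, with the following property [LW, Theorem 1.3]. If $\Phi\ge0$ is supported in $[0,D\log H]$, then the average of $\sum_\sigma\Phi(\ell_\sigma)$ over the subset is at most $I(\Phi)+O(H^{-1/2}I(\widetilde\Phi))$, where
\[
I(\Phi)=\int_0^\infty\Phi(\ell)\,\frac{4\sinh^2(\ell/2)}\ell\,d\ell,\qquad
\widetilde\Phi(\ell)=\sup_{[\ell-1,\ell+1]}\Phi .
\]

Take $\Phi(\ell)=\ell e^{-\ell}$ on $[0,34\log H]$ and $\Phi=0$ elsewhere. Then $I(\Phi)$ and $I(\widetilde\Phi)$ are $O(\log H)$. By Markov's inequality, (2.9) holds with probability at least $1/2$ for a suitable $C$. If $\ep_0$ is small, (a) and (b) exclude a set of probability less than $1/2$.\qed

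\pf{Theorem 2}
The lower bound follows from Theorem 1 and (1.3). For the upper bound, let $h$ be the hyperbolic metric from Proposition 2.5. Its area is $A=4\pi(H-1)$. Let $\Theta(t)$ be its heat trace, and let $\kappa_t$ be the diagonal value of the heat kernel of the hyperbolic plane. Selberg's trace formula [Bu, Chapter 9] reads
\[
Y(t):=\Theta(t)-A\kappa_t=\sum_\sigma\sum_{j\ge1}\frac{\ell_\sigma}{2\sinh(j\ell_\sigma/2)}\,
\frac{e^{-t/4-j^2\ell_\sigma^2/4t}}{\sqrt{4\pi t}} .
\]
The Green function of $h$ is the time integral of the heat kernel minus $1/A$. The time integral of the heat kernel of the plane is $\frac1{2\pi}\log\coth(d/2)$, whose Robin constant is $\frac1{2\pi}\log2$. Subtracting the two, integrating over the diagonal and using (1.2), we get
\[
4\pi\cM(h)=1-\log(H-1)+\frac1{H-1}\int_0^\infty\big(Y(t)-1\big)\,dt.\tag{2.10}
\]
It remains to bound the integral above by $C\log H$.

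There are at most $CHe^x$ geodesics $\sigma$ with $\ell_\sigma\le x$, by [Bu, Lemma 6.6.4] and the collar theorem. With the systole bound, this gives $\Theta(1)\le CH$. Put $T=8\log H$. For $t\ge1$ we have $Y(t)-1\le\Theta(t)-1\le CHe^{-t/8}$, so
\[
\int_T^\infty\big(Y(t)-1\big)\,dt\le C .
\]
On $[0,T]$ we use the identity
\[
\int_0^\infty\frac{e^{-s^2t-x^2/4t}}{\sqrt{4\pi t}}\,dt=\frac{e^{-sx}}{2s}\qquad(s,x>0).
\]
With $s=1/2$, it shows that $\sigma$ contributes at most $C\ell_\sigma e^{-\ell_\sigma}$ to $\int_0^TY\,dt$. With $s=3/2$, after multiplying the integrand by $e^{2(T-t)}\ge1$, it shows that $\sigma$ contributes at most $Ce^{2T}\ell_\sigma e^{-2\ell_\sigma}$. Use the first bound when $\ell_\sigma\le34\log H$ and the second otherwise. The geodesic count gives $\sum_{\ell_\sigma>x}\ell_\sigma e^{-2\ell_\sigma}\le CHe^{-x/2}$. Together with (2.9), this yields
\[
\int_0^TY(t)\,dt\ \le\ C\log H+CH^{16}\cdot H\cdot H^{-17}\ \le\ C\log H .
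\]
Therefore
\[
4\pi\cM(h)\le1-\log H+CH^{-1}\log H,\tag{2.11}
\]
which completes the proof.\qed

\pf{Theorem 3}
We drop the index $i$. Thus $g=\rho h$, and both metrics have area $A=4\pi(H-1)$. Put
\[
d\nu=\frac{\rho\,dA_h}A,\qquad \mathcal E=\int_M\log\rho\,d\nu\ \ge0 .
\]
Balls $B(p,r)$ and injectivity radii refer to $h$, while $G$, $m$ and $\lambda_1$ refer to $g$. Dirichlet integrals are the same for both metrics. Fix $R>1$, and let $C_R$ denote constants depending only on $R$.

\smallskip
\emph{Step 1: the area does not concentrate.} By the hypothesis, (1.3) and (1.5), we have $A\lambda_1\to\infty$. We claim that
\[
\ep:=\max_p\nu(B(p,R))\to0 .
\]
Choose $N=N(R)$ so that, for $r\le R$, each ball of radius $2r$ in the hyperbolic plane is covered by $N$ balls of radius $r$. The same then holds in $M$. Put $\eta=\min(\ep,1/(2N))$. The function $r\mapsto\max_p\nu(B(p,r))$ is continuous and vanishes at $0$, so it equals $\eta$ for some $r\le R$. If $p$ attains this maximum, then $\nu(B(p,2r))\le1/2$.

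Let $v$ equal $1$ on $B(p,r)$, vanish outside $B(p,2r)$, and be linear in the distance from $p$ in between. Its Dirichlet integral is at most $C_R$, and its variance with respect to $\nu$ is at least $\eta/2$. Hence $A\lambda_1\eta/2\le C_R$. So $\eta\to0$, and the claim follows.

\smallskip
\emph{Step 2: a pointwise bound for the Robin constant.} Fix $p$, let $r$ be the $h$-distance from $p$, and put
\[
u_p=\Gamma(r),\qquad\Gamma(r)=\frac1{2\pi}\log^+\frac{\tanh(R/2)}{\tanh(r/2)} .
\]
In the universal cover, let $\Omega_p$ be the Dirichlet fundamental domain centered at a lift of $p$, and let $\widetilde B_R$ be the ball of radius $R$ about that lift. Write $\tilde r$ for the distance from the lift. For small $\delta$,
\[
\int_{r>\delta}|\nabla u_p|^2dA=\Gamma(\delta)-D_R(p),\qquad
D_R(p):=\int_{\widetilde B_R\setminus\Omega_p}\frac{dA_h}{(2\pi\sinh\tilde r)^2}\ \ge0 .
\]
By (1.1), the function $G_p=G(p,\cdot)$ equals $-\frac1{2\pi}\log r+m(p)-\frac1{4\pi}\log\rho(p)+O(r)$ near $p$. Green's formula gives, as $\delta\to0$,
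\begin{align*}
\int_{r>\delta}\langle\nabla G_p,\nabla u_p\rangle\,dA&=\Gamma(\delta)-\int_Mu_p\,d\nu+o(1),\\
\int_{r>\delta}|\nabla G_p|^2dA&=-\frac{\log\delta}{2\pi}+m(p)-\frac{\log\rho(p)}{4\pi}+o(1).
\end{align*}
Since $\int_{r>\delta}|\nabla(G_p-u_p)|^2dA\ge0$, we conclude that
\[
4\pi m(p)\ \ge\ \log\rho(p)+2\log\big(2\tanh(R/2)\big)+4\pi D_R(p)-8\pi\int_Mu_p\,d\nu.\tag{2.12}
\]

\smallskip
\emph{Step 3: integration.} Apply the inequality $\rho\log c\le\rho\log^+\rho+c$ with $c=\coth(r/2)$. This gives
\[
2\pi\int_Mu_p\,d\nu\ \le\ \int_{B(p,R)}\log^+\rho\,d\nu+\frac{C_R}A .
\]
Since $\int_M\log^+\rho\,d\nu\le\mathcal E+1$, Fubini's theorem shows that the integral of the right side against $d\nu(p)$ is at most $\ep(\mathcal E+1)+C_R/A$. Integrating (2.12) against $\nu$ and using (1.2), we obtain
\[
(1-4\ep)\,\mathcal E+4\pi\int_MD_R\,d\nu\ \le\ \big[4\pi\cM(g)-1+\log(H-1)\big]+2\log\coth\frac R2+4\ep+\frac{C_R}A .
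\]
Along our sequence, the right side tends to $2\log\coth(R/2)$, which is arbitrarily small when $R$ is large. Since $D_R$ is nondecreasing in $R$, it follows that $\mathcal E\to0$, and that $\int_MD_R\,d\nu\to0$ for every fixed $R$. Pinsker's inequality gives $A^{-1}\int_M|\rho-1|\,dA_h\le\sqrt{2\mathcal E}\to0$.

Finally, suppose that the injectivity radius at $p$ is at most $R-1$. Then the chosen lift of $p$ is within $2R-2$ of another lift. The unit ball about their midpoint lies in $\widetilde B_R$, and at least half of it lies outside $\Omega_p$. Thus $D_R(p)\ge1/C_R$. The set of such points therefore has $\nu$-measure $o(1)$, and hence has $h$-area $o(A)$.\qed

\pf{Corollary 4}
By (2.2) and (1.2), the inequality (1.6) is (1.4) for the metric $e^\psi g$. Given $u$, put $Q=\int_Me^{u-4\pi m}dA$ and $\psi=u-4\pi m-\log Q$. Then (1.6) becomes
\[
\log Q\ \le\ \int_Mue^\psi dA-4\pi\int_Me^\psi\Delta^{-1}e^\psi dA+C_H .
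\]
This implies (1.7), because
\[
\int_Mu(e^\psi-1)\,dA=\int_M\langle\nabla u,\nabla\Delta^{-1}e^\psi\rangle\,dA
\le\frac1{16\pi}\int_M|\nabla u|^2dA+4\pi\int_Me^\psi\Delta^{-1}e^\psi dA .
\]
The choices $\psi=0$ and $u=4\pi m$ show that any admissible constant is at least $1+\log\pi-4\pi\cM(g)$. The last assertion now follows from (2.11) and (1.3).\qed

\pf{Corollary 5}
The upper bound is (1.7) with $g=g_c$ and $u=0$. By (1.3), $\pi e^{1+b_H}=\pi H+O(\log H)$.

For the lower bound, let $g$ be the metric $h$ of Proposition 2.5, rescaled to unit area, and write $g_c=e^\psi g$. The mean value inequality on embedded $h$-discs of radius $\ep_0/2$ gives $\sum|\theta_j|_h^2\le C$, so $e^\psi\le C$. Since $\lambda_1(g)\ge\pi(H-1)/2$, it follows that
\[
\int_Me^\psi\Delta^{-1}e^\psi\,dA\le C/H .
\]
By (2.1), Jensen's inequality and (2.11), the Arakelov area is
\begin{align*}
\int_M\exp\Big(-4\pi m_g+8\pi\Delta^{-1}e^\psi-4\pi\int_Me^\psi\Delta^{-1}e^\psi dA\Big)dA
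&\ \ge\ \pi\,e^{1-4\pi\cM(g)-C/H}\\
&\ \ge\ \pi H-C\log H .
\end{align*}
This completes the proof.\qed

\end{document}
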